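\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Functional principal component analysis for discretely observed data\\ over the whole range of indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functional principal component analysis is usually applied to $n$ curves, each recorded with noise at $N$ random times. Rates of convergence for the $j$th eigenfunction are known under growth conditions on $j$. We ask whether the known two-term rate, truncated at one, is the minimax risk for every $j$, $n$ and $N\ge2$. Suppose that the Sobolev norm of order $s$ of the $k$th eigenfunction is $O(k^{cs/2})$. We prove that the answer is yes when $c<4-1/s$, which includes the standard case $c=s=2$. No logarithmic factor is lost, the mean and the design density are unknown, and four moments of the curves suffice. The estimator is based on a recursion of debiased Schur complements. We also prove that the answer is no whenever $c>4-1/s$: the two-term rate can then tend to zero polynomially while no estimator is consistent. For sparse designs the two results determine, for all $c$ and $s$, the exponent of the largest index that can be estimated.
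\end{abstract}

\section{Introduction}\label{sec:intro}

Functional data are samples of random curves. Functional principal component analysis (FPCA) represents them through the eigenfunctions $\phi_1,\phi_2,\ldots$ of the covariance operator. In applications each of $n$ subjects is measured with error at only $N$ times, and information must be pooled across subjects \citep{yao2005}. Procedures such as functional linear regression retain more components as $n$ grows \citep{hall2007}. One therefore needs to know how well $\phi_j$ can be estimated for large $j$, and how large $j$ may be.

Suppose that the eigenvalues are of order $j^{-a}$. For fully observed curves the optimal squared $\Lc^2$ error is $j^2/n$ \citep{hall2007,wahl2022}, and relative perturbation theory reaches indices within a logarithmic factor of $\sqrt n$ \citep{jirak2023}. For discrete observations, \citet{hall2006} treated fixed $j$. Theorem 1 of \citet{zhou2025} allows $j$ to diverge and recovers the rate $j^2/n$ for dense designs. It requires $j=o(n^{1/(2a+2)})$ however large $N$ is, and its conditions force $j=o(n^{1/(4a+2)})$ when $N$ is bounded. Lower bounds were left open there.

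The closest work to ours is \citet{yan2026}. They sharpened the nonparametric term of \citet{zhou2025}, identified the two-term rate $r_1+r_2$ in \eqref{eq:rates} below, and proved matching upper and lower bounds. Their setting has a uniform design, centered curves and sub-Gaussian errors, and their result holds on an admissible domain of indices delimited by growth conditions. Related results concern common grids \citep{bourarach2026} and simultaneous inference \citep{cai2026}.

The statement one would like to have carries no growth condition: the minimax risk is of order $\min(1,r_1+r_2)$ for all $j$, $n$ and $N$. This paper decides when that statement is true, apart from one boundary value of a parameter. Let $s$ be the smoothness of the eigenfunctions and let $k^{c/2}$ be the frequency of $\phi_k$. There are three contributions. First, we prove the statement for $c<4-1/s$. The optimal rate is then attained up to the point where consistency becomes impossible. Second, we disprove it for every $c>4-1/s$, by exhibiting an obstruction that appears in neither term of the rate. Third, we give a method for estimating one eigenpair among closely spaced eigenvalues that needs only variance bounds for unbiased matrix estimates and loses no logarithm.

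Section~\ref{sec:model} describes the model and the difficulty. Section~\ref{sec:rate} gives the minimax rate, Section~\ref{sec:limit} the impossibility result, and Section~\ref{sec:conc} the remaining questions. All proofs are in the Appendix.

We write $x\lesssim y$ or $x=O(y)$ if $x\le My$, and $x\asymp y$ if also $y\lesssim x$. The letters $M$ and $\kappa$ denote large and small positive constants. Constants may change from line to line, and never depend on $j$, $n$, $N$ or the distribution within the class considered. The symbol $\|\cdot\|$ denotes the $\Lc^2[0,1]$, Euclidean or operator norm, $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm, and $\|\cdot\|_{H^s}$ the Sobolev norm on $[0,1]$. For a symmetric matrix $A$, the eigenvalues are $\alpha_1(A)\ge\alpha_2(A)\ge\cdots$, and $\Nc_A(t)=\#\{k:|\alpha_k(A)|\le t\}$.

\section{Eigen-estimation from noisy discrete measurements}\label{sec:model}

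Let $X_1,\ldots,X_n$ be independent copies of a measurable process $X$ on $[0,1]$. Its mean is unknown and its covariance operator is $C=\sum_k\lambda_k\phi_k\otimes\phi_k$. We observe the pairs $(t_{il},Y_{il})$, where
\[
Y_{il}=X_i(t_{il})+\varepsilon_{il},\qquad 1\le i\le n,\quad 1\le l\le N,\quad N\ge2 .
\]
The times are i.i.d.\ with unknown density $f$, the errors are i.i.d.\ with mean zero, and curves, times and errors are independent. The loss is $d(\hat\phi,\phi_j)^2$, where $d(g,g')=\min_\pm\|g\pm g'\|$. Put
\begin{equation}\label{eq:rates}
\rho=\frac{j^a}{N},\quad w=\frac{(1+\rho)^2}{n},\quad v=\frac{\rho(1+\rho)}{n},\qquad
r_1=j^2w,\quad r_2=(j^{c/2}v)^{2s/(2s+1)} .
\end{equation}
The term $r_1$ is the cost of separating $\phi_j$ from its neighbors, and $r_2$ is the cost of smoothing it.

We first explain informally why large indices are hard. Suppose that $C$ is estimated without bias on a $K$-dimensional sieve, and that the estimate is diagonalized. The eigenvalues near $\lambda_j$ have relative spacing $1/j$. Projection changes the nearby entries of $C$ by a relative amount $(j^{c/2}/K)^{2s}$, so one wants $K\gg j^{c/2+1/(2s)}$. The quadratic term of the perturbation series does not have mean zero, and it changes the same entries by a relative amount $Kv$. So one also wants $Kv\ll1/j$. Even for $c=2$, these requirements conflict well before $r_1$ reaches one. In addition, the eigenvalues near $\lambda_j$ contribute a harmonic sum to the quadratic term, which produces a factor $\log j$.

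Our estimator takes $K$ almost as large as $1/v$ and removes the bias of the higher-order terms. It eliminates the directions whose eigenvalues are far from $\lambda_j$ by a Schur complement, in which each occurrence of $C$ is estimated from different subjects. It repeats this over shrinking spectral windows, so that the harmonic sum never arises, and smooths the eigenfunction only at the end.

Several ingredients come from earlier work. Products of independent estimates are used to remove bias by \citet{robins2008} and \citet{kong2017}, and bias correction for principal components is studied by \citet{koltchinskii2020}. Schur complements are a classical tool for sample covariance matrices; see \citet{dinh2026} for a recent use. Our basic covariance estimate is a weighted version of the off-diagonal projection estimator in \citet{yan2026}.

\section{Minimax rate of eigenfunction estimates}\label{sec:rate}

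Fix $a>1$, $s>0$, $c\ge2$ and $L\ge1$.

\begin{assum}\label{as:mom}
$\sup_t\E X(t)^4\le L$, $\E\varepsilon^2\le L$, and $\E\ip{X-\E X}{g}^4\le L\ip g{Cg}^2$ for all $g\in\Lc^2$.
\end{assum}
\begin{assum}\label{as:gap}
$\lambda_k\le Lk^{-a}$ and $\lambda_k-\lambda_{k+1}\ge L^{-1}k^{-a-1}$ for all $k$.
\end{assum}
\begin{assum}\label{as:smooth}
$\|\phi_k\|_{H^s}\le Lk^{cs/2}$ for all $k$.
\end{assum}
\begin{assum}\label{as:design}
$L^{-1}\le f\le L$, and $f$ is Lipschitz with constant $L$.
\end{assum}

Assumption~\ref{as:gap} is the eigenvalue condition of \citet{zhou2025}, and their eigenfunction condition implies Assumption~\ref{as:smooth} with $s=2$. The Fourier basis has $c=2$. We do not need their bound on the second derivatives of $C$, bounded eigenfunctions, or more than four moments. Two of our conditions are stronger than those stated in their Theorem 1. One is the Lipschitz condition on $f$. The other is the last part of Assumption~\ref{as:mom}, which they impose only for $g=\phi_k$. The two versions are equivalent for independent scores, and also under the pairing condition on fourth moments that they use for eigenvalues.

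Let $\Rc=\Rc(j,n,N)=\inf_{\hat\phi}\sup\E\,d(\hat\phi,\phi_j)^2$. The supremum is over all distributions satisfying Assumptions~\ref{as:mom}--\ref{as:design}. Throughout, $L$ is at least a constant $L_0(a,s,c)$. The following is our main result.

\begin{theorem}\label{thm:main}
The following hold for all $j\ge1$, $n\ge1$ and $N\ge2$.
\begin{itemize}
\item[(a)] If $c<4-1/s$, then
\[
\Rc\asymp\min\left[1,\ \frac{j^2}{n}\Big(1+\frac{j^a}{N}\Big)^2+\Big\{\frac{j^{a+c/2}}{nN}\Big(1+\frac{j^a}{N}\Big)\Big\}^{2s/(2s+1)}\right].
\]
\item[(b)] For every $c\ge2$, $s>0$ and $\epsilon>0$,
\[
\min(1,r_1+r_2)\lesssim\Rc\lesssim r_1+r_2+j^2r_2^{4s+2}w^{-\epsilon}.
\]
\end{itemize}
\end{theorem}

For $s=2$, part (a) covers all $c<7/2$. The new part of the theorem is the upper bound. The lower bound uses the same two mechanisms as \citet{yan2026}, and we include a short proof because we need it for all $(j,n,N)$.

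The upper bounds extend to unequal numbers of measurements $N_i\ge2$, with $N$ replaced by $\bar N_2=(n^{-1}\sum_iN_i^{-2})^{-1/2}$. Indeed, at least $3n/4$ subjects have $N_i\ge\bar N_2/2$, and the others can be discarded.

For larger $c$, the third term in (b) matters only when $r_2$ decays slowly.

\begin{corollary}\label{cor:anyc}
Let $c\ge2$ and $\eta>2/(4s+1)$. If $r_2\le j^{-\eta}$, then $\Rc\asymp\min(1,r_1+r_2)$.
\end{corollary}

For $s=2$, the bound of \citet{zhou2025} with the best bandwidth is $r_1+j^{2/5}r_2$. Since $2/5>2/9$, Corollary~\ref{cor:anyc} applies, for every $c$, wherever that bound is below one.

The same construction estimates eigenvalues. The corresponding result in \citet{zhou2025} needs $j=o(n^{1/(2a+4)})$.

\begin{corollary}\label{cor:value}
If $c<4-1/s$ and $r_1\le\kappa$, there is an estimator with $\E(\hat\lambda_j/\lambda_j-1)^2\lesssim w$.
\end{corollary}

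\section{Limits of consistent estimation}\label{sec:limit}

The condition on $c$ in Theorem~\ref{thm:main}(a) and the third term in Theorem~\ref{thm:main}(b) reflect a real obstruction.

\begin{theorem}\label{thm:imp}
Let $c\ge2$, $s>0$ and $0<\eta<1/(2s+1)$. There are $\kappa>0$ and $j_0$ such that
\[
\Rc\ge\kappa\qquad\text{whenever}\qquad j\ge j_0,\quad 2\le N\le j^a,\quad r_2\ge j^{-\eta}.
\]
This holds already for Gaussian curves with uniformly bounded eigenfunctions, Gaussian errors and a uniform design.
\end{theorem}

Suppose that $c>4-1/s$. Choose $x$ with $\max(2,c/2)<x<c/2+1/(2s)$, and take $N=2$ and $n=\lceil j^{2a+x}\rceil$. Then $r_1+r_2$ tends to zero as a power of $n$, while Theorem~\ref{thm:imp} gives $\Rc\ge\kappa$. Thus \emph{the conclusion of Theorem~\ref{thm:main}(a) is false for every $c>4-1/s$.}

The reason is that about $j$ smooth eigenfunctions can together contain a few very rough functions, each eigenfunction carrying a small share. In our example two parts of the time domain are correlated only through a long chain of such functions. The eigenfunction $\phi_j$ has mass on both parts, and the data do not reveal the relative sign. Combining the two theorems gives the number of eigenfunctions that can be estimated.

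\begin{corollary}\label{cor:range}
\begin{itemize}
\item[(a)] If $c<4-1/s$, then $\Rc\to0$ if and only if
\[
j=o\big(\min\{n^{1/2},\,(nN^2)^{1/(2a+2)}\}\big).
\]
\item[(b)] Let $c\ge2$, $\delta>0$, $N\le j^a$ and $j\to\infty$. Put $b=2a+\max\{2,\,c/2+1/(2s)\}$. Then $\Rc\to0$ if $nN^2\ge j^{b+\delta}$, and $\liminf\Rc>0$ if $nN^2\le j^{b-\delta}$.
\end{itemize}
\end{corollary}

For $c=s=2$, the range of \citet{zhou2025} thus grows from $n^{1/(2a+2)}$ to $n^{1/2}$ for dense designs, and from $n^{1/(4a+2)}$ to $n^{1/(2a+2)}$ for bounded $N$. Neither range can be extended further.

\section{Conclusion and discussion}\label{sec:conc}

Under random design, the two-term rate is the minimax risk at all indices if $c<4-1/s$, and it is not if $c>4-1/s$. We have not settled the boundary case $c=4-1/s$. There the proof of Theorem~\ref{thm:main}(a) gives the upper bound only up to a factor $n^\epsilon$.

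For $c>4-1/s$ the exact rate remains open in a window. When $N\le j^a$, this window consists, up to arbitrarily small powers of $j$, of the values of $r_2$ between $j^{-2/(4s+1)}$ and $j^{-1/(2s+1)}$. For $s=2$ these are $j^{-2/9}$ and $j^{-1/5}$. We have no analogue of Theorem~\ref{thm:imp} for $N>j^a$, and we have not treated fixed designs. Our estimator uses the constants of the class and splits the sample many times. It is meant to establish the rate, and a practical version would need further work.

\appendix
\section{Proof of Theorem \ref{thm:main}}

Part (a) follows from (b). It suffices to consider $r_1\le1$. Take $\epsilon=4s-1-cs>0$. Since $v\le w$,
\[
j^2r_2^{4s+2}w^{-\epsilon}\le j^{2+2cs}w^{4s-\epsilon}=r_1^{1+cs}\le r_1 .
\]
Steps 1--5 prove the upper bound in (b), and Step 6 proves the lower bound.

Let $\bar r$ be the upper bound in (b). The zero estimator has risk one, so we may assume that $\bar r$ is below a small constant. Then $w$ is small, $n\ge1/w$ and $j\le w^{-1/2}$. Put $\tau=j^{-a}$, $\gamma=\min\{1/4,\epsilon/(8s+2)\}$, and
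\[
B=\lfloor w^{-\gamma}\rfloor,\quad K=\lfloor\min(w^{2\gamma}/v,\,w^{-c/4-1/s})\rfloor,\quad K_1=\lceil(j^{cs}/v)^{1/(2s+1)}\rceil,\quad\beta=(j^{c/2}/K)^s .
\]
Then $\beta^2\lesssim r_2^{2s+1}w^{-4\gamma s}+w^2$. The first summand is a weighted geometric mean of $r_2$ and $r_2^{4s+2}w^{-(8s+2)\gamma}$. Hence
\begin{equation}\label{eq:tune}
\beta^2\lesssim\bar r,\qquad j^2\beta^4\lesssim w^{2\gamma}\bar r,\qquad K_1v+(j^{c/2}/K_1)^{2s}\lesssim r_1+r_2 .
\end{equation}
In particular $j\log(ej)\beta^2\lesssim\bar r^{1/2}$ is small.

Let $P_k$ be the orthogonal projection onto polynomials of degree less than $k$. It satisfies $\|g-P_kg\|\lesssim k^{-s}\|g\|_{H^s}$ \citep{canuto1982}. Write $P=P_K$, and identify operators on its range with $K\times K$ matrices.

\medskip\noindent\textbf{Step 1: independent unbiased matrices.}
Divide the subjects into $B$ blocks of size $4n_1$, where $n_1=\lfloor n/(4B)\rfloor\gtrsim n^{3/4}$.

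\begin{lemma}\label{lem:block}
There is a function $D$ with $\|D-1\|_\infty\lesssim n^{-1/2}$ such that each block yields a symmetric matrix $Z$ with mean $\Sigma=PDCDP$ and
\begin{equation}\label{eq:var}
\Var\ip x{Zy}\lesssim\frac Bn\ip x{\Gamma x}\ip y{\Gamma y},\qquad\Gamma=\Sigma+N^{-1}I .
\end{equation}
Here $D$ acts by multiplication. The $B$ matrices are i.i.d.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $H=\lceil\sqrt n\rceil$ equal cells, with design probabilities $p_b\asymp1/H$. Use the $m=n_1N$ times of $n_1$ subjects to define the weight $\omega_1=(m+1)/\{H(m_b+1)\}$ on cell $b$, where $m_b$ is the count in that cell. Define $\omega_2$ in the same way from $n_1$ other subjects. Put $D_p=f\omega_p$ and $D=\E D_p$. On cell $b$,
\[
D=\frac{f}{Hp_b}\{1-(1-p_b)^{m+1}\}=1+O(n^{-1/2}).
\]
A binomial variable $V$ with parameters $(m,p)$ satisfies $\E(V+1)^{-k}\le k!/\{(m+1)p\}^k$. Thus $\E D_p^2\lesssim1$. Deleting from the counts one time that lies in cell $b$ changes $\int gD_p$ by $\int_bgf$ times $(m+1)/\{Hm_b(m_b+1)\}$. The Efron--Stein inequality therefore gives
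\[
\Var\int gD_p\lesssim\frac Hm\sum_b\Big(\int_bgf\Big)^2\lesssim\frac{\|g\|^2}m .
\]
Apply this with $g=(X-\E X)x$, for an independent curve $X$. We obtain
\begin{equation}\label{eq:weight}
\E\ip{(D_p-D)x}{C(D_p-D)x}\lesssim\|x\|^2/m .
\end{equation}

Arrange the remaining subjects of the block in $n_1$ pairs $(i,i')$. Take disjoint sets $\Lc_1,\Lc_2\subset\{1,\ldots,N\}$ of size $N'=\lfloor N/2\rfloor$, and put
\[
U_p(x)=\frac1{N'}\sum_{l\in\Lc_p}\{Y_{il}\,(\omega_px)(t_{il})-Y_{i'l}\,(\omega_px)(t_{i'l})\}.
\]
Let $Z$ be the symmetric part of the average, over the pairs, of the bilinear form $U_1(x)U_2(y)/2$.

Given the weights and the two curves, $U_1(x)$ and $U_2(y)$ are independent. The conditional mean of $U_p(x)$ is $\ip{X_i-X_{i'}}{D_px}$, and its conditional variance is $O(N^{-1})\int(X_i^2+X_{i'}^2+1)(D_px)^2$. Put $q(g)=\ip g{Cg}+\|g\|^2/N$. Assumption~\ref{as:mom} and the Cauchy--Schwarz inequality give
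\[
\E\{U_1(x)U_2(y)/2\mid\omega\}=\ip{D_1x}{CD_2y},\qquad
\E\{U_1(x)^2U_2(y)^2\mid\omega\}\lesssim q(D_1x)\,q(D_2y).
\]
The two weights are independent, so $\E Z=\Sigma$. By \eqref{eq:weight}, $\E q(D_px)\lesssim\ip x{\Gamma x}$. This bounds the expected conditional variance of the average as in \eqref{eq:var}. Finally, expand $D_p=D+(D_p-D)$ and use \eqref{eq:weight} with the Cauchy--Schwarz inequality for the form $C$. This gives
\[
\Var\ip{D_1x}{CD_2y}\lesssim\frac{\|x\|^2\ip y{\Sigma y}+\|y\|^2\ip x{\Sigma x}}m+\frac{\|x\|^2\|y\|^2}{m^2},
\]
which is also bounded as in \eqref{eq:var}.
\end{proof}

\noindent\textbf{Step 2: discrepancy between $\Sigma$ and $C$.}
Let $\mu_k=\alpha_k(\Sigma)$, let $\varphi$ be a unit eigenvector for $\mu_j$, and put $\delta_k=L^{-1}k^{-a-1}$. Clearly $\mu_k\le\|D\|_\infty^2\lambda_k\le2\lambda_k$.

\begin{lemma}\label{lem:bias}
Fix $M_1\geq 1$. If $\bar r$ is small enough, then $|\mu_k-\lambda_k|\le\delta_k/4$ for all $k\le M_1j$, and
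\[
d(\varphi,\phi_j)\lesssim\beta+j\beta^2+jn^{-1/2},\qquad|\mu_j/\lambda_j-1|\lesssim\beta^2+n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $I-DPD=Q+Q_1$, where $Q=I-P$ and $\|Q_1\|\lesssim n^{-1/2}$. The nonzero eigenvalues of $\Sigma$ are those of $C^{1/2}(I-Q-Q_1)C^{1/2}$. Assumption~\ref{as:gap} gives $|\lambda_k-\lambda_l|\ge|k^{-a}-l^{-a}|/(aL)$ and $\lambda_k\ge k^{-a}/(aL)$. Hence, for $k\le M_1j$ and $|z-\lambda_k|\le\delta_k/4$,
\begin{equation}\label{eq:ratio}
\lambda_l/|\lambda_l-z|\lesssim k/|l-k|\qquad(l\ne k).
\end{equation}
This ratio is at most $1/4$ for $l>M_2j$, with a suitable $M_2$. For $l\le M_2j$ we have $\|Q\phi_l\|\lesssim\beta$.

Take $z=\lambda_k\pm\delta_k/4$ and $T=C|C-z|^{-1}$. Then $\|T\|\lesssim j$, and
\[
\|T^{1/2}(Q+Q_1)T^{1/2}\|\le\|QTQ\|+\|T\|\|Q_1\|\le\tfrac14+O\{j\log(ej)\beta^2+jn^{-1/2}\}<1 .
\]
So $C-tC^{1/2}(Q+Q_1)C^{1/2}-z$ is invertible for $0\le t\le1$. Therefore $\Sigma$ and $C$ have equally many eigenvalues above $z$, which proves the first claim.

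Let $g$ be the unit multiple of $CD\varphi$. Then $\varphi$ is a multiple of $PDg$, and $(C-\mu_j)g=C(Q+Q_1)g$. Consequently
\[
g=\ip g{\phi_j}\phi_j+T_1(Q+Q_1)g,\qquad T_1=\sum_{l\ne j}\frac{\lambda_l}{\lambda_l-\mu_j}\phi_l\otimes\phi_l .
\]
By \eqref{eq:ratio}, $\|T_1\|\lesssim j$, $\|QT_1Q\|\le1/2$ and $\|QT_1\|^2\lesssim1+j^2\beta^2\lesssim j$. Applying $Q$ to the last display gives $\|Qg\|\lesssim\beta+(1+j\beta)n^{-1/2}$. It follows that
\[
\|T_1(Q+Q_1)g\|\lesssim(1+j\beta)\|Qg\|+jn^{-1/2}\lesssim\beta+j\beta^2+jn^{-1/2}.
\]
Since $\|PDg-g\|\le\|Qg\|+O(n^{-1/2})$, the eigenvector bound follows. The eigenvalue bound follows from $(1-\mu_j/\lambda_j)\ip g{\phi_j}=\ip{Q\phi_j}{Qg}+\ip{\phi_j}{Q_1g}$.
\end{proof}

\noindent\textbf{Step 3: one elimination.}
We say that a random symmetric matrix $Z$ has \emph{weak variance} $\sigma^2$ if $\Var\ip x{Zy}\le\sigma^2$ for all unit $x,y$. It has \emph{strong variance} $\nu^2$ if $\E\|(Z-\E Z)y\|^2\le\nu^2$ for all unit $y$. In dimension $k$ one may take $\nu^2=k\sigma^2$.

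Pilot estimates come from Theorem 3.1 of \citet{minsker2018}, in the following form. Let $Z_1,\ldots,Z_b$ be i.i.d.\ symmetric $k\times k$ matrices with mean $A$ and strong variance $\nu^2$, and let $\|A\|^2+\nu^2\le S_0^2$. Put $\psi(x)=\operatorname{sgn}(x)\log(1+|x|+x^2/2)$. For $\delta>0$, the estimate $A_0=S_0^2(b\delta)^{-1}\sum_i\psi(\delta Z_i/S_0^2)$ satisfies
\begin{equation}\label{eq:minsker}
\mathbb P(\|A_0-A\|\ge\delta)\le2k\exp\{-b\delta^2/(2S_0^2)\}.
\end{equation}

Now fix a symmetric pilot $A_0$ and a width $\eta>0$. Let $W$ be spanned by the eigenvectors of $A_0$ with eigenvalues in $[-\eta,\eta]$, and let $O=W^\perp$. Let $q$ be the number of eigenvalues of $A_0$ above $\eta$. Let $G$ be the inverse of $A_0$ on $O$, extended by zero on $W$, and let $J_0$ be the inclusion map of $W$. From symmetric matrices $Z_0,\ldots,Z_m$ define
\[
J_t=(I-GZ_t)J_{t-1}\quad(1\le t\le m),\qquad\hat J=J_m,\qquad Z'=\text{symmetric part of }J_0^\top Z_0\hat J .
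\]
These estimate $J=J_0-A_{OO}^{-1}A_{OW}$ and the Schur complement $S=J_0^\top AJ$, where subscripts denote blocks.

\begin{lemma}\label{lem:elim}
Let $\theta\le1/2$ and $\|A-A_0\|\le\theta\eta$. Let $Z_0,\ldots,Z_m$ be independent with mean $A$. Suppose that $Z_0$ has weak variance $\sigma_0^2$, and that the others have weak variance $\sigma^2$ and strong variance $\theta^2\eta^2$.
\begin{itemize}
\item[(a)] $\|S\|\le2\eta$, $\dim W\le\Nc_A(2\eta)$ and $\Nc_S\le\Nc_A$. If $i\le q$, then $\alpha_i(A)>0$. If $i>q+\dim W$, then $\alpha_i(A)<0$. For any other $i$ with $\alpha_i(A)\ne0$, we have $\alpha_{i-q}(S)/\alpha_i(A)\ge1$.
\item[(b)] $\|J\|\le1+2\theta$. Every $x$, with projection $x_W$ on $W$, satisfies $\|x-Jx_W\|\le2\|Ax\|/\eta$ and $\|Sx_W\|\le(1+2\theta)\|Ax\|$.
\item[(c)] $\|\E Z'-S\|\le\eta\theta^{m+1}$, and $Z'$ has weak variance $(1+36\theta^2)\sigma_0^2+14\theta^2\sigma^2$.
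\item[(d)] $\E\|(\hat J-J)y\|^2\le4\theta^{2m+2}+14\sigma^2\|G\|_{\HS}^2$ for unit $y\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|A_{OW}\|\le\theta\eta$ and $\|A_{OO}^{-1}\|\le2/\eta$, and $A_{OO}$ has exactly $q$ positive eigenvalues. This gives $\|S\|\le2\eta$ and $\|J-J_0\|\le2\theta$. Weyl's inequality gives the bound on $\dim W$ and the two sign claims.

Let $n_+$ and $n_-$ count positive and negative eigenvalues. For $t\ge0$, the additivity of inertia over a Schur complement gives
\[
n_+(A-tI)\le n_+(A-tJ_0J_0^\top)=q+n_+(S-tI).
\]
Likewise $n_-(A+tI)\le\dim O-q+n_-(S+tI)$. Adding these inequalities gives $\Nc_S\le\Nc_A$. Taken separately they give the last claim of (a).

For (b), note that $x-Jx_W\in O$. Moreover $A_{OO}(x-Jx_W)=(Ax)_O$ and $Sx_W=(Ax)_W-A_{WO}(x-Jx_W)$.

For (c) and (d), put $F=G(A_0-A)$. Then $\|F\|\le\theta$, and $I-GA=F$ on $O$. Since $GAJ=0$ and $J_t-J$ takes values in $O$,
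\[
J_t-J=F(J_{t-1}-J)-G(Z_t-A)J_{t-1}.
\]
For unit $y$, the quantity $e_t=\E\|(J_t-J)y\|^2$ thus satisfies $e_0\le4\theta^2$ and $e_t\le\theta^2e_{t-1}+\theta^2(4+2e_{t-1})$. Hence $e_t\le16\theta^2$, and $\E\|J_ty\|^2\le1+36\theta^2\le10$. Iterating the recursion gives
\begin{equation}\label{eq:mart}
\hat J-J=F^m(J_0-J)-\sum_{t=1}^mF^{m-t}G(Z_t-A)J_{t-1}.
\end{equation}
The summands are martingale differences. This proves (d), and it proves the bias bound because $\|A_{WO}\|\le\theta\eta$. Conditioning on $\hat J$ gives, for unit $x,y\in W$,
\[
\Var\ip x{Z_0\hat Jy}\le\sigma_0^2\,\E\|\hat Jy\|^2+\Var\ip{A_{OW}x}{\hat Jy}.
\]
By \eqref{eq:mart}, the last term is at most $14\theta^2\sigma^2$. Symmetrization preserves the bound.
\end{proof}

\noindent\textbf{Step 4: recursion over spectral windows.}
In the next lemma the eigenvalue spacing is of order one. The point is that its bounds do not depend on the dimension.

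\begin{lemma}\label{lem:core}
Fix an integer $p\ge4$ and a constant $M_0$. Let $h\ge1$, and let $\varrho$ be below a small constant. Let $A$ be symmetric, with $\|A\|\le h$ and $\Nc_A(t)\le M_0(1+t)$ for all $t\ge0$. Suppose that we observe $b\ge(h^2/\varrho)^{2/p}$ i.i.d.\ symmetric matrices with mean $A$ and weak variance $b\varrho$.
\begin{itemize}
\item[(a)] For each $i$, the sign of $\alpha_i(A)$ can be estimated with error probability $O\{\varrho/\alpha_i(A)^2\}$.
\item[(b)] There is an estimator $\hat x$, of norm one or zero, such that if $\Nc_A(1)\le1$, then
\[
\E\dist(x,\R\hat x)^2\lesssim\varrho+\|Ax\|^2\qquad\text{for all }\|x\|\le1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
m=4p,\qquad\eta_k=(k!)^p,\qquad b_k=\lceil\varrho^{-1/p}\rceil(k!)^2,\qquad\theta_k=b_k^{-1/4}.
\]
Then $b_k\ge(\eta_k^2/\varrho)^{1/p}$, so $\theta_k^{m+1}\le\varrho/\eta_k^2$. Let $k_0$ be a large constant, and let $k_1$ be the least $k\ge k_0$ with $\eta_k\ge h$. If $k_1>k_0$, then $k_1!\le2\{(k_1-1)!\}^2\le2h^{2/p}$. In either case $b_{k_1}\le b$ for small $\varrho$. By averaging in groups we obtain $b_{k_1}$ matrices with weak variance $2b_{k_1}\varrho$.

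\emph{Construction.} At level $k=k_1,k_1-1,\ldots,k_0$ we have $b_k$ matrices. Given the earlier pilots, they are i.i.d.\ with some mean $A^{(k)}$ and weak variance $b_kV_k$. Initially $A^{(k_1)}=A$ and $V_{k_1}=2\varrho$. If $k>k_0$, divide them into $k^2$ piles of $b_{k-1}$ matrices, used as follows.
\begin{itemize}
\item One pile gives a pilot by \eqref{eq:minsker}, with $S_0^2=10\eta_k^2$ and $\delta=\theta_k\eta_{k-1}$. Call the pilot accurate if its error is below $\delta$. It defines $W$, $q$ and $G$ for the width $\eta=\eta_{k-1}$.
\item The averages of $m$ piles give one copy $\hat J^{(k)}$ of $\hat J$, which is set aside.
\item The other piles give the $b_{k-1}$ matrices $Z'$ of the next level. Each $Z'$ uses one matrix from each pile: $m$ of them as $Z_1,\ldots,Z_m$, and the average of the other $k^2-2m-1$ as $Z_0$.
\end{itemize}
We claim that, as long as the pilots are accurate,
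\begin{equation}\label{eq:inv}
\|A^{(k)}\|\le3\eta_k,\qquad V_k\lesssim\varrho,\qquad\Nc_{A^{(k)}}(t)\le\Nc_A(t+\varrho),
\end{equation}
with a constant that does not depend on $k_0$.

Assume \eqref{eq:inv} down to level $k>k_0$. The dimension at level $k$ is then $O(\eta_k)$, so the strong variance is $O(\eta_kb_k\varrho)$. Its ratio to $\theta_k^2\eta_{k-1}^2$ is $O(\varrho b_k^{3/2}k^{2p}/\eta_k)=O(k^{2p}/k!)$, which is below one for large $k_0$. By \eqref{eq:minsker}, the pilot is inaccurate with probability at most
\begin{equation}\label{eq:fail}
O(\eta_k)\exp(-b_k^{1/2}k^{-2p-2}/20)\lesssim\eta_k\exp(-b_k^{1/4})\lesssim\varrho/\eta_k^3 .
\end{equation}
If it is accurate, Lemma~\ref{lem:elim} applies. It shows that $A^{(k-1)}$ is within $\varrho/\eta_k$ of the Schur complement of $A^{(k)}$, and that we may take
\[
V_{k-1}=V_kk^2\Big(\frac{1+36\theta_k^2}{k^2-2m-1}+14\theta_k^2\Big)=V_k\{1+O(k^{-2})\}.
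\]
Since $\sum_kk^{-2}<\infty$ and $\sum_{k>k_0}\eta_k^{-1}\le1$, this proves \eqref{eq:inv}. At level $k_0$ the dimension is bounded. The average $\bar A$ of the matrices at that level therefore satisfies $\E\|\bar A-A^{(k_0)}\|^2\lesssim\varrho$.

\emph{Proof of (a).} Follow the index through the levels. Stop and answer if one of the two sign claims of Lemma~\ref{lem:elim}(a) applies, and otherwise replace $i$ by $i-q$. At level $k_0$, answer with the sign of the corresponding eigenvalue of $\bar A$.

Let $\alpha$ be the original eigenvalue. We may assume $|\alpha|\ge2\sqrt\varrho$. While the pilots are accurate, the eigenvalue being followed keeps the sign of $\alpha$ and has modulus at least $|\alpha|-\varrho\ge|\alpha|/2$. By \eqref{eq:inv}, level $k$ is then reached only if $\eta_k\ge|\alpha|/6$. Summing \eqref{eq:fail} over these $k$, and using Chebyshev's inequality at level $k_0$, gives the bound $O(\varrho/\alpha^2)$.

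\emph{Proof of (b).} Let $\hat x_{k_0}$ be a unit eigenvector of $\bar A$ for an eigenvalue of least modulus, or zero if the space is trivial. Let $\hat x_k$ be $\hat J^{(k)}\hat x_{k-1}$, normalized if it is nonzero, and put $\hat x=\hat x_{k_1}$. Some pilot is inaccurate with probability $O(\varrho)$. So condition on all the pilots and assume that they are accurate. The remaining ingredients use disjoint sets of the observed matrices and are independent.

Put $x_{k_1}=x$, and let $x_{k-1}$ be the projection of $x_k$ on the space $W$ chosen at level $k$. By Lemma~\ref{lem:elim}(b) and $\sum_k\theta_k\lesssim1$, we have $\|A^{(k)}x_k\|\lesssim\|Ax\|+\varrho$ for all $k$. Put $d_k=\dist(x_k,\R\hat x_k)$. If $\|\bar A-A^{(k_0)}\|\le1/4$, then $\Nc_{\bar A}(1/4)\le1$ and $d_{k_0}\le4\|\bar Ax_{k_0}\|$. As $d_{k_0}\le1$, in all cases
\[
d_{k_0}\le4\|A^{(k_0)}x_{k_0}\|+4\|\bar A-A^{(k_0)}\|.
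\]
Let $J^{(k)}$ be the target of $\hat J^{(k)}$. Lemma~\ref{lem:elim}(b) also gives
\[
d_k\le(1+2\theta_k)d_{k-1}+2\|A^{(k)}x_k\|/\eta_{k-1}+\|(\hat J^{(k)}-J^{(k)})\hat x_{k-1}\|.
\]
A pile average has weak variance $O(k^2\varrho)$, and $\|G\|_{\HS}^2\lesssim\eta_k/\eta_{k-1}^2=k^{2p}/\eta_k$. By Lemma~\ref{lem:elim}(d), the last term has second moment $O(\varrho k^{2p+2}/\eta_k)$. The square roots of these bounds sum to $O(\sqrt\varrho)$, and Minkowski's inequality completes the proof.
\end{proof}

\noindent\textbf{Step 5: the estimator and its risk.}
Divide the $B$ matrices of Lemma~\ref{lem:block} into a bounded number of groups of comparable size. Each use below takes a fresh group, except that all points of the grid of tests share the same groups.

\emph{Preconditioning.} For $t\ge\tau$ put $T_t=\Sigma+tI$. Then $\tr(T_t^{-1}\Sigma)\lesssim j$ and $N^{-1}I\preceq\rho T_t$. Suppose that $T_t/2\preceq T\preceq3T_t/2$. The matrix $\Gamma_T=T^{-1/2}\Gamma T^{-1/2}$ then satisfies
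\begin{equation}\label{eq:trace}
\|\Gamma_T\|\lesssim1+\rho,\qquad\tr(\Xi\Gamma_T\Xi^\top)\lesssim\|\Xi\|^2(j+\rho\operatorname{rank}\Xi)\quad\text{for every matrix }\Xi .
\end{equation}
By \eqref{eq:var}, $T^{-1/2}ZT^{-1/2}$ has weak variance $O(Bw)$ and strong variance $O\{B(jw+Kv)\}=O(w^\gamma)$. Its mean has norm at most $2$.

Say that $\Sigma_0$ has error $e$ at $t$ if $\|T_t^{-1/2}(\Sigma_0-\Sigma)T_t^{-1/2}\|\le e$. The matrix $\Sigma_0=0$ has error $1/2$ at $t=2L$. Given an estimate with error $1/2$ at $t$, take $T=\Sigma_0+tI$. Apply \eqref{eq:minsker} to the matrices $T^{-1/2}ZT^{-1/2}$ with $\delta=w^{\gamma/4}$, and transform back. The new estimate has error $3\delta/2$ at $t$, and hence error $1/2$ at $\max(\tau,3\delta t)$. The failure probability is at most $2K\exp(-\kappa w^{-\gamma/2})\lesssim w$.

Since $\tau\ge w^{a/2}$, a bounded number of rounds gives an estimate $\Sigma_0$ with error $3\delta/2$ at $\tau$, except with probability $O(w)$. On the exceptional event the output may be arbitrary. We condition on such a $\Sigma_0$ and put $T=\Sigma_0+\tau I$.

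\emph{First elimination.} The eigenvalue $\mu_j$ lies in $[z_-,z_+]=[\tau/(2aL),2L\tau]$. For $z$ in this interval put
\[
A=T^{-1/2}(\Sigma-zI)T^{-1/2},\qquad A_0=T^{-1/2}(\Sigma_0-zI)T^{-1/2}.
\]
Then $\|A-A_0\|\le3\delta$. By Ostrowski's theorem \citep[Theorem 4.5.9]{horn2013}, $\alpha_k(A)$ equals $(\mu_k-z)/(\mu_k+\tau)$ times a factor in $[1/2,2]$. Choose $M_1$ in Lemma~\ref{lem:bias} so large that the eigenvalues of $\Sigma$ above $z_-/2$ are covered. Their spacings are then at least $\kappa\tau/j$. Hence there is a constant $\eta>0$ such that $\Nc_A(t)\lesssim1+jt$ for $t\le2\eta$.

Apply Lemma~\ref{lem:elim} to the matrices $T^{-1/2}(Z-zI)T^{-1/2}$. Use this $\eta$, $\theta=w^{\gamma/5}$, and a constant $m$ with $\theta^{m+1}\le w$. We obtain a space $W$ of dimension $O(j)$ and at least $\kappa B$ i.i.d.\ matrices $Z'$. They have weak variance $O(Bw)$, and their mean is within $w$ of $S$. For any constant $M_3\ge1$, the matrices $M_3jZ'$ satisfy the hypotheses of Lemma~\ref{lem:core} with $h\asymp j$, $\varrho\asymp r_1$ and $p=\lceil4/\gamma\rceil$.

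\emph{The eigenvalue.} Lemma~\ref{lem:elim}(a) and Lemma~\ref{lem:core}(a) give a test of whether $\mu_j>z$, with error probability $O\{w\tau^2/(\mu_j-z)^2\}$. The majority vote of three independent repetitions has error probability $O\{w^2\tau^4/(\mu_j-z)^4\}$. Apply it at all the points $z_-+i\tau\sqrt w\le z_+$, $i\ge1$. Let $\hat\lambda_j$ be $z_-$ plus $\tau\sqrt w$ times the number of positive answers. Then $|\hat\lambda_j-\mu_j|/(\tau\sqrt w)$ is at most one plus the number of wrong answers. By Minkowski's inequality,
\begin{equation}\label{eq:value}
\{\E(\hat\lambda_j-\mu_j)^2\}^{1/2}\lesssim\tau\sqrt w\Big(1+\sum_{i\ge1}i^{-2}\Big)\lesssim\tau\sqrt w .
\end{equation}

\emph{The eigenfunction.} Condition on $\hat\lambda_j$ and take $z=\hat\lambda_j$. By \eqref{eq:value}, we have $|z-\mu_j|\le\kappa\tau/j$ except with probability $O(r_1)$. On this event $|\alpha_k(A)|\gtrsim1/j$ for all $k\ne j$. So, for large $M_3$, the mean of $M_3jZ'$ has at most one eigenvalue in $[-1,1]$.

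Put $x=T^{1/2}\varphi/\|T^{1/2}\varphi\|$. Since $\|T^{1/2}\varphi\|^2\asymp\tau$ and $T\succeq\tau I/2$, we have $\|Ax\|\lesssim|z-\mu_j|/\tau$. Lemma~\ref{lem:elim}(b), Lemma~\ref{lem:core}(b) and \eqref{eq:value} give a vector $\hat y\in W$, of norm one or zero, with
\[
\E\dist(x_W,\R\hat y)^2\lesssim r_1 .
\]
Form a new copy of $\hat J$, in which each $Z_t$ is the average over a fresh group. Put $\Pi=\sqrt\tau P_{K_1}T^{-1/2}$. Our estimator is
\[
\hat\phi_j=\Pi\hat J\hat y/\|\Pi\hat J\hat y\|,
\]
or any unit function if the denominator vanishes.

We have $\|\Pi\|\le\sqrt2$, and $\Pi x$ equals $P_{K_1}\varphi$ times a factor of order one. By Lemma~\ref{lem:elim}(b),
\[
\dist(P_{K_1}\varphi,\R\hat\phi_j)\lesssim\|Ax\|+\dist(x_W,\R\hat y)+\|\Pi(\hat J-J)\hat y\|.
\]
For the last term use \eqref{eq:mart}. Each matrix $\Xi=\Pi F^{m-t}G$ has bounded norm and rank at most $K_1$. So \eqref{eq:var} and \eqref{eq:trace} give
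\[
\E\|\Pi(\hat J-J)\hat y\|^2\lesssim w^2+n^{-1}(1+\rho)(j+\rho K_1)\lesssim r_1+K_1v .
\]
Finally, $d(P_{K_1}\varphi,\phi_j)\lesssim d(\varphi,\phi_j)+(j^{c/2}/K_1)^s$ and $d(\hat\phi_j,\phi_j)\le\sqrt2\dist(\phi_j,\R\hat\phi_j)$. Lemma~\ref{lem:bias} and \eqref{eq:tune} now give $\E\,d(\hat\phi_j,\phi_j)^2\lesssim\bar r$.

\medskip\noindent\textbf{Step 6: the lower bound.}
Take centered Gaussian curves, standard normal errors and the uniform design. Let $\chi$ be smooth and supported in $[0,1/2]$, with $\chi(t)^2+\chi(t+1/4)^2=1$ on $[0,1/4]$. The functions
\[
e_k(t)=\sqrt8\,\chi(t)\sin(8\pi kt)
\]
are orthonormal and uniformly bounded, and $\|e_k\|_{H^s}\lesssim k^s$. The base model has $\lambda_k=k^{-a}$ and $\phi_k=e_k$.

To compare two models, reveal the design and the scores of the components that they share. One subject then gives a centered Gaussian vector with covariance $\Omega$ or $\Omega'$. The symmetrized Kullback--Leibler divergence is $\frac12\|\Omega^{-1/2}(\Omega'-\Omega)\Omega'^{-1/2}\|_{\HS}^2$. Below, functions are identified with their vectors of values at the $N$ times.

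First rotate $(e_j,e_{j+1})$ by an angle $\vartheta$, and let $\Phi=(e_j,e_{j+1})$. Then $\Omega'-\Omega=\Phi\Delta\Phi^\top$ with $\|\Delta\|_{\HS}\lesssim\vartheta\tau/j$. Both covariances dominate $I+\lambda_{j+1}\Phi\Phi^\top$. So $\|\Omega^{-1/2}\Phi\|^2$ and $\|\Omega'^{-1/2}\Phi\|^2$ are $O\{\min(j^a,N)\}=O\{j^a/(1+\rho)\}$. The divergence for $n$ subjects is therefore $O(\vartheta^2/r_1)$. Take $\vartheta^2=\kappa\min(1,r_1)$. The two-point method \citep[Theorem 2.2]{tsybakov2009} gives $\Rc\gtrsim\min(1,r_1)$.

Next divide $[1/2,1]$ into $K_1$ equal cells. Let $\psi_b$ be a rescaled copy of one smooth bump, supported in cell $b$, with $\|\psi_b\|^2=1/K_1$. For $\sigma\in\{\pm1\}^{K_1}$, replace $e_j$ by
\[
\phi_\sigma=(1-\vartheta^2)^{1/2}e_j+\vartheta\sum_b\sigma_b\psi_b,\qquad\vartheta^2=\kappa\min(1,r_2).
\]
The sum over $b$ is bounded and has $H^s$ norm $O(K_1^s)$, and $\vartheta K_1^s\lesssim j^{cs/2}$. So these models belong to the class. If $\sigma'$ differs from $\sigma$ in one place, put $g=\phi_{\sigma'}-\phi_\sigma$. Then $\Omega'-\Omega=\tau(\phi_\sigma g^\top+g\phi_{\sigma'}^\top)$, and the expected squared length of the vector $g$ is $4N\vartheta^2/K_1$. As before, $\|\Omega^{-1/2}\phi_\sigma\|^2$ and $\|\Omega'^{-1/2}\phi_{\sigma'}\|^2$ are $O\{j^a/(1+\rho)\}$. The total divergence is thus $O\{\vartheta^2/(K_1v)\}=O(\kappa)$.

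Change the sign of $\hat\phi$ if necessary, so that $\ip{\hat\phi}{e_j}\ge0$. Then $\|\hat\phi+\phi_\sigma\|\ge1/2$, and hence $\|\hat\phi-\phi_\sigma\|\le5d(\hat\phi,\phi_\sigma)$. Assouad's lemma \citep[Theorem 2.12]{tsybakov2009} gives $\Rc\gtrsim\min(1,r_2)$. \qed

\section{Proof of Theorem \ref{thm:imp}}

Put $\tau=j^{-a}$, $h=\log j$, $\eta_1=\{1-(2s+1)\eta\}/(4s)$ and $K=\lceil j^{c/2+1/(2s)-\eta_1}\rceil$. The hypotheses give
\begin{equation}\label{eq:hyp}
\frac{nN^2\tau^2}K\le\frac2{Kv}\le2j^{-\eta_1},\qquad n\le j^{2a+c/2+1/(2s)},\qquad\frac{K^s}{\sqrt j}\lesssim j^{cs/2-s\eta_1}.
\end{equation}
Fix an integer $R$ with $R\min(a,\eta_1)>2a+c/2+1/(2s)$. Constants $M_R$ may depend on $R$, and all other constants do not. We take $j$ large. The errors, the design and the functions $e_k$ are those of Step 6 above.

\medskip\noindent\textbf{Step 1: an operator containing a chain.}
On $\ell^2$, with unit vectors $\mathbf e_k$, let $\Lambda=\operatorname{diag}(k^{-a})$ and $A=\Lambda+\Delta$, where
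\[
\Delta=\frac{\kappa\tau}{jh}(\mathbf q\mathbf e_{j+1}^\top+\mathbf e_{j+1}\mathbf q^\top),\qquad\mathbf q=h\mathbf e_j+\sum_{k=j+2}^{2j}\mathbf e_k .
\]
Only the coordinates $j,\ldots,2j$ are affected. Let $g\asymp\tau/j$ be the least spacing among the numbers $k^{-a}$ with $j-1\le k\le2j+1$. If $j\le k\le2j$ and $z$ is a complex number with $|z-k^{-a}|\le g/4$, then
\[
\max_i\sum_{l\ne k}\frac{|\Delta_{li}|}{|z-l^{-a}|}\lesssim\kappa\Big(1+\frac{\log j}h\Big)\lesssim\kappa .
\]
On the circle $|z-k^{-a}|=g/4$, the term $l=k$ may be included in the sum. For small $\kappa$, the matrix $\Lambda+t\Delta$ therefore has no eigenvalue on that circle, for $0\le t\le1$. So the $k$th eigenvalue $\lambda_k$ of $A$ is within $g/4$ of $k^{-a}$, and Assumption~\ref{as:gap} holds.

The same bound shows that the corresponding unit eigenvector $\mathbf x$, with a suitable sign, satisfies $\|\mathbf x-\mathbf e_k\|_1\lesssim\kappa$. For $k=j$, row $j+1$ of the eigenvalue equation reads
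\[
\{\lambda_j-(j+1)^{-a}\}x_{j+1}=\frac{\kappa\tau}{jh}\ip{\mathbf q}{\mathbf x}\ge\frac{\kappa\tau}{2j}.
\]
Hence $x_{j+1}\gtrsim\kappa$. We now fix $\kappa$.

Let $\mathbf v_0=\mathbf e_{j+1}$, and let $\mathbf v_1,\ldots,\mathbf v_{R+1}$ be the Gram--Schmidt orthonormalization of $\mathbf q,\Lambda\mathbf q,\ldots,\Lambda^R\mathbf q$. For $m\ge1$ we have $\mathbf v_m=p_m(\Lambda)\mathbf q$, where $p_m$ is a polynomial of degree at most $R$ with $\sum_{k=j+2}^{2j}p_m(k^{-a})^2\le1$. The points $(k/j)^{-a}$ have a limiting distribution with positive density on $[2^{-a},1]$. Equivalence of norms on polynomials of degree at most $R$ thus gives
\begin{equation}\label{eq:flat}
\|\mathbf v_m\|_\infty\le M_Rh/\sqrt j\qquad(m\ge1).
\end{equation}
For $m\le R$, the vector $A\mathbf v_m$ lies in the span of $\mathbf v_{m-1},\mathbf v_m,\mathbf v_{m+1}$, where $\mathbf v_{-1}=0$. Cholesky elimination of $\mathbf v_0,\ldots,\mathbf v_R$, in this order, gives
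\begin{equation}\label{eq:chol}
A=\sum_{m=0}^R\mathbf f_m\mathbf f_m^\top+A',\qquad\mathbf f_m=y_m\mathbf v_m+y_m'\mathbf v_{m+1}.
\end{equation}
Here $A'\succeq0$ vanishes on $\mathbf v_0,\ldots,\mathbf v_R$. Also $y_m^2\le\tau$ and $y_m'^2\le\tau$, because $\ip{\mathbf v_m}{A\mathbf v_m}\le\tau$ for all $m$.

\medskip\noindent\textbf{Step 2: the family of models.}
Call $[3/4,1]$ the cell of level $0$, and place in it a fixed smooth bump $\psi_0$ of norm one. Divide $[1/2,3/4]$ into $RK$ equal cells, and assign $K$ of them to each of the levels $1,\ldots,R$. Place in each such cell $I$ a rescaled bump $\psi_I$ with $\|\psi_I\|^2=1/K$. Give all cells independent uniform signs $\sigma_I$, and write $\sigma_0$ for the sign at level $0$. Let $g_m$ be the sum of $\sigma_I\psi_I$ over the cells of level $m$. For $m\ge1$ we have $\|g_m\|_\infty\le M_R$ and $\|g_m\|_{H^s}\le M_RK^s$.

Define an isometry $\mathcal J:\ell^2\to\Lc^2$ as follows. It maps $\mathbf v_m$ to $g_m$ for $0\le m\le R$, and it maps any $\mathbf x$ orthogonal to these vectors to $\sum_kx_ke_k$. Let $X$ be centered Gaussian with covariance $\mathcal JA\mathcal J^*$. With $\tilde v_m=\sum_k(\mathbf v_m)_ke_k$, its eigenfunctions are
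\[
\mathcal J\mathbf x=\sum_{k\ne j+1}x_ke_k+x_{j+1}\sigma_0\psi_0+\sum_{m=1}^R\ip{\mathbf x}{\mathbf v_m}(g_m-\tilde v_m),
\]
where $\mathbf x$ runs through the eigenvectors of $A$.

Each $\tilde v_m$ is $\chi$ times a trigonometric polynomial of degree $O(j)$, so $\|\tilde v_m\|_{H^s}\lesssim j^s$. For such polynomials with independent random signs and coefficient vector of norm one, the expected supremum is $O(\sqrt h)$ \citep{salem1954}. After changing the signs of some $e_k$, we may therefore assume that $\|\tilde v_m\|_\infty\le M_R\sqrt h$ for all $m$.

The last sum in the display vanishes unless the index of $\mathbf x$ is between $j$ and $2j$. In that case, by \eqref{eq:flat}, \eqref{eq:hyp} and $\|\mathbf x\|_1\lesssim1$, it has supremum norm $o(1)$ and $H^s$ norm $o(j^{cs/2})$. So all these models belong to the class, and their eigenfunctions are uniformly bounded.

Moreover $\ip{\phi_j}{e_j}\ge1/2$ and $\ip{\phi_j}{\psi_0}=\sigma_0x_{j+1}$. If $d(\hat\phi,\phi_j)$ is below a small constant, then $\sigma_0$ is the sign of $\ip{\hat\phi}{e_j}\ip{\hat\phi}{\psi_0}$. It now suffices to show that the mutual information between $\sigma_0$ and the data tends to zero. Every guess of $\sigma_0$ is then wrong with probability $1/2-o(1)$.

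\medskip\noindent\textbf{Step 3: reduction to percolation.}
By \eqref{eq:chol}, we may write $X_i=X_i'+\sum_{m=0}^R\zeta_{im}\mathcal J\mathbf f_m$. The $\zeta_{im}$ are independent standard normal variables. The process $X_i'$ is supported in $[0,1/2]$ and is independent of them and of the cell signs. Reveal the design and all $X_i'$, $\zeta_{iR}$ and $|\zeta_{im}|$. The measurements in $[0,1/2]$ then carry no further information.

A measurement at a time $t$ in a cell $I$ of level $m$ equals
\[
\sigma_I\psi_I(t)\,(y_m\zeta_{im}+y_{m-1}'\zeta_{i,m-1})+\varepsilon ,
\]
where the second summand in the bracket is absent for $m=0$. Split $\varepsilon$ into two independent $N(0,1/2)$ parts, and reveal the two summands separately, each with its own noise.

Form a bipartite multigraph. Its vertices are the cells, with signs $\sigma_I$, and the pairs $(i,m)$, with signs $\operatorname{sgn}\zeta_{im}$. The signs in $\mathcal S=\{(i,R):i\le n\}$ are known. Each revealed summand is an edge $e$. It reports $Y_e=\vartheta_ex_e+N(0,1/2)$, where $x_e$ is the product of the signs at its two ends and $\vartheta_e$ is known. For an edge at $(i,m)$ we have $\vartheta_e^2\le M_R\tau\zeta_{im}^2$.

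We use the information-percolation argument of \citet{polyanskiy2020}; see also \citet{abbe2020}. The moduli $|Y_e|$ are independent of the signs. Given them, edge $e$ is a binary symmetric channel with squared correlation $\pi_e=\tanh^2(2\vartheta_eY_e)$, and $\E\pi_e\le6\vartheta_e^2$. Such a channel contracts mutual information by the factor $\pi_e$ \citep{ahlswede1976}. Writing $Z$ for all the other information, we get
\[
I(\sigma_0;Y_e,Z)\le I(\sigma_0;Z)+\pi_eI(\sigma_0;x_e\mid Z).
\]
The right side is the information obtained if edge $e$ is instead declared open with probability $\pi_e$, and reveals $x_e$ exactly when it is open. Make this replacement for each edge in turn.

If the cell of level $0$ is not joined to $\mathcal S$ by open edges, then reversing all signs in its component leaves the observations unchanged. Hence the mutual information between $\sigma_0$ and the data is at most $\log2$ times the probability of an open path from that cell to $\mathcal S$.

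\medskip\noindent\textbf{Step 4: counting paths.}
Consider a self-avoiding path from the cell of level $0$, stopped on reaching $\mathcal S$. Suppose that it passes through $\ell$ further cells, so that it has $2\ell+1$ edges. Successive cells differ in level by at most one, so $\ell\ge R$.

There are at most $nN$ choices for the measurement that gives the first edge. From a vertex $(i,m)$, there are at most $N$ choices for the next measurement. From a cell, the path continues either with the measurement by which it arrived or with one of at most $nN$ others, and there are at most three choices for the next value of $m$. A new measurement falls in the same cell with probability at most $1/K$. These events are independent along the path, since different cells involve different measurements.

Each vertex $(i,m)$ lies on at most two edges of the path, and $\E\zeta_{im}^4=3$. The expected number of open paths of this length is therefore at most
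\[
M_RnN\tau\,\{M_RN\tau^2(1+nN/K)\}^\ell\le M_Rn\,\{M_Rj^{-\min(a,\eta_1)}\}^\ell ,
\]
where we used $N\tau\le1$ and \eqref{eq:hyp}. By the choice of $R$, the sum over $\ell\ge R$ tends to zero as $j\to\infty$, uniformly in $n$ and $N$. \qed

\section{Proofs of the corollaries}

For Corollary~\ref{cor:anyc}, we have $j\le r_2^{-1/\eta}$. Hence $j^2r_2^{4s+2}\le r_2^{1+\eta'}$, where $\eta'=4s+1-2/\eta>0$. Also $r_2^{(2s+1)/(2s)}\le j^{c/2}w\le r_2^{-c/(2\eta)}w$, so $r_2\le w^{\eta''}$ for a constant $\eta''>0$. Apply Theorem~\ref{thm:main}(b) with $\epsilon=\eta'\eta''$.

For Corollary~\ref{cor:value}, take $\epsilon=4s-1-cs$. Since $c<4$, we have $r_2\le r_1^{2s/(2s+1)}$, so $\bar r$ is small. Moreover $\beta^4\lesssim r_2^{4s+2}w^{-\epsilon}+w^4\lesssim w$. Combine \eqref{eq:value} with Lemma~\ref{lem:bias}, keeping $\hat\lambda_j$ in $[z_-,z_+]$ if the preconditioning fails.

Corollary~\ref{cor:range}(a) follows from $r_2\le r_1^{2s/(2s+1)}$ and $r_1\asymp j^2/n+j^{2a+2}/(nN^2)$. In part (b), $v\asymp w\asymp j^{2a}/(nN^2)$. If $nN^2\ge j^{b+\delta}$, all three terms of the upper bound in Theorem~\ref{thm:main}(b) tend to zero for small $\epsilon$. If $nN^2\le j^{b-\delta}$, then either $r_1\gtrsim1$, or $r_2\ge j^{-\eta}$ for some $\eta<1/(2s+1)$. Theorem~\ref{thm:main}(b) applies in the first case and Theorem~\ref{thm:imp} in the second. \qed

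\end{document}
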